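# The Rate-Distortion Function of Abelian Group Codes: Exact Under Dithering, Uncomputable in General

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lossy compression of discrete memoryless sources when the codebook must be a coset of a subgroup of $G^n$, for a finite Abelian group $G$. Sahebi and Pradhan gave a single-letter achievable rate for this problem and left the converse open. We answer the converse question in two parts. First, we find the optimal rate of dithered group codes in single-letter form, for every group and every source. For sources that are symmetric under $G$, the same formula is the optimal rate of all group codes. Second, we show that no single-letter formula exists for general sources. For every prime $p\ge41$ there are a fixed group $\mathbb Z_p^m$ and a fixed uniform source for which the group rate-distortion function cannot be computed from the distortion measure, even approximately. The proof combines a rigidity property of linear codes with the undecidability theorem behind the disproof of the Aldous–Lyons conjecture.

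## I. Introduction

Algebraic codes have been used for compression since the early years of rate-distortion theory. Goblick [1] showed that binary linear codes attain the rate-distortion function of the uniform binary source under Hamming distortion. Körner and Marton [2] later found that linear codes can outperform unstructured random codes in distributed source coding, and Krithivasan and Pradhan [3] obtained further gains from Abelian groups. This raises the question of how much rate a group structure costs in point-to-point problems.

For channel coding the answer is known. Ahlswede [4] showed that group codes can fall short of the Shannon capacity, and Como and Fagnani [5] found the group capacity of symmetric channels. Sahebi and Pradhan [6] gave achievable rates for arbitrary channels and sources, deferring both converses. Their journal version [7] gives a single-letter formula for the group capacity; see also [8]. For source coding it gives only an achievable rate, and we know of no later matching converse. Wu [9] recently found the optimal rate of linear *encoders* for Bernoulli sources. That problem differs from ours, in which the codebook is structured and the encoder is arbitrary.

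This paper treats the source coding converse. In the first part, we determine the optimal rate when the shift of the code is a uniform dither. It follows that the rate of [6] is optimal for symmetric sources. The direct half of this result is a modest extension of [6], [7], and non-uniform test channels already occur in [3]. The converse is an analogue, for quotients, of the subcode converse of [5].

One would like to remove the dither and the symmetry and obtain a formula for every source. In the second part, we prove that this is impossible, because the optimal rate is not a computable function of the distortion measure. This holds for one fixed group of the form $\mathbb Z_p^m$, the case in which the rate of [6] is just the symmetric rate-distortion function.

Undecidability has appeared before for channels with memory [10] and in network coding [11], and it was used in [12] to exclude finite-letter formulas. Here the source is memoryless, and there is one encoder and one decoder. Our undecidability input is the theorem of Bowen, Chapman, Lubotzky and Vidick [13], [14]. Holding the size of an instance fixed while its numerical entries vary is in the spirit of [15].

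Sections II and III give the definitions, the two external theorems that we use, and the code ensemble. Section IV states the results, which are proved in Sections V and VI. Section VII contains examples and Section VIII concludes. Two lemmas are proved in the Appendix.

## II. Preliminaries

*1) Source model.* A source $(\mathcal X,G,p_X,d)$ consists of a finite alphabet $\mathcal X$, a finite Abelian group $G$, a distribution $p_X$ and a distortion measure $d:\mathcal X\times G\to[0,\infty)$. Source letters are i.i.d., and the distortion between sequences is the average over positions. The source is *$G$-symmetric* if $G$ acts on $\mathcal X$ with $p_X(g\cdot x)=p_X(x)$ and $d(g\cdot x,u+g)=d(x,u)$.

*2) Group codes and achievability.* A shifted group code is a coset of a subgroup of $G^n$. As in [6], a pair $(R,D)$ is achievable if, for every $\epsilon>0$ and all large $n$, some shifted group code $\mathbb C$ satisfies
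$$\tfrac1n\log|\mathbb C|\le R+\epsilon,\qquad P\Big[\min_{u\in\mathbb C}d(X^n,u)>D+\epsilon\Big]\le\epsilon .$$
The least such $R$ is the group rate-distortion function $R^*(D)$.

*3) Dithered codes.* Choose cosets $T_i$ of subgroups $H_i\le G$, and put $\mathbf T=\prod_iT_i$ and $\mathbf H=\prod_iH_i$. A dithered code is $\mathbb C+B$, where $\mathbb C$ is any subgroup of $\mathbf H$ and $B$ is uniform on $\mathbf T$ and independent of the source. Define $R^{\rm dith}(D)$ as above, with the probability also taken over $B$. Fixing the best value of $B$ shows that $R^*(D)\le R^{\rm dith}(D)$.

*4) Subgroup tests.* A *test* $(S,K,\mathcal A)$ consists of a finite set $S$ of generators, a finite set $K$ of words in the generators and their inverses, and a family $\mathcal A$ of subsets of $K$. An *action* $\sigma$ assigns a permutation $\sigma_s$ of $[n]$ to each generator, and hence a permutation $\sigma_w$ to each word. The *pattern* of a point $i$ is
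$$\Phi_\sigma(i)=\{w\in K:\sigma_wi=i\},$$
and $i$ *passes* if $\Phi_\sigma(i)\in\mathcal A$. A sequence of actions *solves* the test if the fraction of passing points tends to one.

**Theorem II.1** ([13, Section 7], [14]). *There is an algorithm that computes, from a Turing machine $M$, a test that is solvable if and only if $M$ halts.*

In [13], a test is a distribution on finitely many such triples. The result there says that the supremum of the passing probability over finite actions is $1$ if $M$ halts and is less than $1$ otherwise. Imposing all triples of positive probability at once gives the form above.

*5) Tilings.* Wang tiles are unit squares with colored edges. In a tiling, adjacent edges have the same color.

**Theorem II.2** ([16], [17]). *Let $\Sigma$ be the set of two-sided sequences over a finite alphabet that avoid a recursively enumerable set of finite words. There is a finite set of Wang tiles, each carrying a letter, such that the letter arrays of the tilings of $\mathbb Z^2$ are exactly the arrays whose rows all equal one and the same sequence of $\Sigma$.*

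*6) Notation.* Logarithms are to base 2. We write $H(\cdot)$ for entropy and $h(\cdot)$ for binary entropy. For a group $H$, put $H[k]=\{x\in H:kx=0\}$.

## III. Abelian Group Code Ensemble

Let $\mathcal S(G)$ be the set of pairs $(q,s)$ with $q$ prime, $s\ge1$ and $q^s$ dividing the exponent of $G$. Every subgroup of $G^n$ is isomorphic to a group
$$J=\bigoplus_{(q,s)\in\mathcal S(G)}\mathbb Z_{q^s}^{k_{q,s}} .$$
Let $\Theta$ be the set of integer vectors $\theta$ with $0\le\theta_{q,s}\le s$. For $\theta\in\Theta$ and $H\le G$, define
$$J^\theta=\bigoplus_{q,s}q^{\theta_{q,s}}\mathbb Z_{q^s}^{k_{q,s}},\qquad H_\theta=\sum_{q,s}q^{\theta_{q,s}}H[q^s].$$
Then $H_0=H$ and $\log|J:J^\theta|=\sum\theta_{q,s}k_{q,s}\log q$. The *level* of $a\in J$ is the componentwise largest $\theta\in\Theta$ with $a\in J^\theta$.

**Lemma III.1.** *(a) Every homomorphism $J\to H$ maps $J^\theta$ into $H_\theta$.*

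*(b) If $a$ has level $\theta$ and $\psi$ is uniform on $\mathrm{Hom}(J,H)$, then $\psi(a)$ is uniform on $H_\theta$.*

*Proof.* A homomorphism is a free choice of an image in $H[q^s]$ for the generator of each factor $\mathbb Z_{q^s}$. This gives (a). It also shows that the homomorphism $\psi\mapsto\psi(a)$ has image $H_\theta$, which gives (b). ∎

Given cosets $T_1,\dots,T_n$, the ensemble consists of the codewords $u(a)=\phi(a)+B$, $a\in J$. Here $\phi=(\phi_1,\dots,\phi_n)$, each $\phi_i$ is uniform on $\mathrm{Hom}(J,H_i)$, $B$ is uniform on $\mathbf T$, and all are independent. Put $\mathbf H_\theta=\prod_i(H_i)_\theta$. If $a'-a$ has level $\theta$, then $u(a)$ and $u(a')-u(a)$ are independent, and uniform on $\mathbf T$ and $\mathbf H_\theta$ respectively.

## IV. Main Results

### A. Definitions

Consider random variables $(X,T,U)$ with the following properties:

- $X\sim p_X$.
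- $T$ is a random coset of a random subgroup $H\le G$, and $T$ is independent of $X$.
- $U\in T$ and $\mathbb E\,d(X,U)\le D$.

Put $[U]_\theta=U+H_\theta$. Define
$$R_G(D)=\min\sum_{q,s}s\,w_{q,s}\log q ,\tag{1}$$
where the minimum is over all such $(X,T,U)$ and all weights $w_{q,s}\ge0$ satisfying
$$\sum_{q,s}\theta_{q,s}w_{q,s}\log q\ \ge\ \mathbb E\log|H:H_\theta|-H([U]_\theta\mid X,T)\qquad\text{for all }\theta\in\Theta.\tag{2}$$
An empty minimum is $\infty$.

### B. Main Results

**Theorem IV.1.** *For every source, $R^*(D)\le R^{\rm dith}(D)=R_G(D)$. If the source is $G$-symmetric, then $R^*(D)=R_G(D)$, and in (1) one may take $T=G$ and $U$ uniform.*

*Proof.* See Sections V-A to V-D.

**Corollary IV.2.** *For a $G$-symmetric source with $G=\mathbb Z_{q^r}$,*
$$R^*(D)=\min_{\substack{U\text{ uniform}\\ \mathbb E d(X,U)\le D}}\ \max_{1\le t\le r}\ \frac rt\,I(U+q^tG;X).$$

*Proof.* See Section V-D.

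The next theorem shows that no formula of this kind covers all sources.

**Theorem IV.3.** *There are integers $m$ and $r$ with the following property. Let $p\ge41$ be prime, let $G=\mathbb Z_p^m$, and let $X$ be uniform on $\mathcal X=\mathbb Z_3^r$. From a Turing machine $M$ and a positive integer $\Lambda$ one can compute a rational distortion measure $d_{M,\Lambda}$ such that:*

*(a) if $M$ halts, then $R^*(1)\le r\log p$ for every $\Lambda$;*

*(b) if $M$ does not halt, then $R^*(1)>r\log p$ for some $\Lambda$.*

*Consequently, for this fixed group and source distribution, no algorithm that is given a rational distortion measure can output a sequence of lower bounds converging to $R^*(1)$. In particular, no algorithm approximates $R^*(1)$ to a prescribed accuracy.*

*Proof.* See Section VI.

### C. Interpretation of the Results

Condition (2) says that the quotient code $J/J^\theta$ is large enough to describe $[U]_\theta$. When $T=G$ and $U$ is uniform, its right side is $I([U]_\theta;X)$. For positive weights these are the constraints of [6], indexed by subgroups of $J$ instead of subgroups of $G$. Theorem IV.1 also shows that no other way of choosing the subgroup can improve on (1) as long as the code is dithered.

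Theorem IV.3 excludes every formula that minimizes a combination of entropies and expectations over auxiliary variables with bounded alphabets, subject to non-strict inequalities between such quantities. A grid search gives convergent lower bounds for any such minimum. The theorem equally excludes formulas that use a fixed number of source letters.

The mechanism is as follows. The distortion measure confines each component of a reconstruction letter to three values. A linear code that meets this requirement at the least possible rate must degenerate into a wiring diagram, in which components are copies of one another. The distortion measure then forces the wires to form permutations that solve a given test.

## V. Proof of the Coding Theorem

### A. Encoding and Decoding

Fix $(X,T,U)$ and $w$ attaining (1), and fix $\epsilon>0$. Put $k_{q,s}=\lceil n(w_{q,s}+\epsilon)\rceil$. Choose $T_1,\dots,T_n$ in the support of $T$, with empirical distribution tending to the law of $T$. Use the ensemble of Section III. Its rate is at most $R_G(D)+O(\epsilon)$. The encoder sends the index of a codeword of least distortion, and the decoder outputs that codeword.

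### B. Error Analysis

For $x\in\mathcal X^n$, let $P_x(u)=\prod_iP_{U|X,T}(u_i|x_i,T_i)$. Let $\mathcal B_x$ be the set of $u\in\mathbf T$ such that $d(x,u)\le D+\epsilon$ and
$$|\mathbf H:\mathbf H_\theta|\,P_x(u+\mathbf H_\theta)\le2^{-n\epsilon/2}\,|J:J^\theta|\qquad\text{for all }\theta\ne0 .$$
For $\theta\neq0$, the quantity $\frac1n\log|J:J^\theta|$ exceeds the left side of (2) by at least $\epsilon$. The law of large numbers therefore gives $\mathbb E\,P_{X^n}(\mathcal B_{X^n})\to1$. Define
$$Z=\frac{|\mathbf H|}{|J|}\sum_{a\in J}P_{X^n}(u(a))\,\mathbf 1\{u(a)\in\mathcal B_{X^n}\}.$$
Then $\mathbb EZ=\mathbb E\,P_{X^n}(\mathcal B_{X^n})\to1$. Group the pairs $(a,a')$ by the level of $a'-a$. At most $|J^\theta|$ elements have level $\theta$, so
$$\mathbb E[Z^2\mid X^n=x]\le\sum_{\theta}\frac{|J^\theta|}{|J|}\sum_{u\in\mathcal B_x}P_x(u)\,|\mathbf H:\mathbf H_\theta|\,P_x(u+\mathbf H_\theta)\le1+|\Theta|2^{-n\epsilon/2}.$$
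Hence $P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\to1$. When $Z>0$, some codeword has distortion at most $D+\epsilon$. Fixing a good $\phi$ proves $R^{\rm dith}(D)\le R_G(D)$.

### C. Converse

Let $\mathbb C+B$ be any dithered code, with $\mathbb C\cong J$, and let $U^n\in\mathbb C+B$ be the reconstruction. Apply Lemma III.1(a) to the coordinate projections. It shows that the subgroup of $\mathbb C$ corresponding to $J^\theta$ lies in $\mathbf H_\theta$. So $\mathbb C$ meets at most $|J:J^\theta|$ cosets of $\mathbf H_\theta$.

Given $U^n+\mathbf H_\theta$, there are thus at most $|J:J^\theta|$ possibilities for $B+\mathbf H_\theta$. Since $B$ is uniform and independent of $X^n$,
$$\log|\mathbf H:\mathbf H_\theta|=H(B+\mathbf H_\theta\mid X^n)\le\log|J:J^\theta|+\sum_iH([U_i]_\theta\mid X_i).$$
Let $I$ be an independent uniform position, and put $(X,T,U)=(X_I,T_I,U_I)$ and $w_{q,s}=k_{q,s}/n$. Then $T$ is independent of $X$. Because $H([U]_\theta|X,I)\le H([U]_\theta|X,T)$, condition (2) holds. The objective in (1) equals the rate of the code.

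For codes achieving $(R,D)$, the expected distortion is at most $D+\epsilon+\epsilon\max d$. The weights are bounded, the laws of $(X,T,U)$ form a compact set, and the constraints are closed. Letting $\epsilon\to0$ gives $R_G(D)\le R$.

### D. Symmetric Sources and the $\mathbb Z_{q^r}$ Case

For a $G$-symmetric source, all shifts of a subgroup have the same distribution of distortion. Every shifted group code therefore performs exactly like a dithered code with $\mathbf T=G^n$, and the converse applies with $T=G$.

Now replace $(X,U)$ by $(g\cdot X,U+g)$, with $g$ uniform and independent. This preserves $p_X$ and the expected distortion, and it makes $U$ uniform. By concavity it does not decrease $H([U]_\theta|X)$. This completes the proof of Theorem IV.1. ∎

For $G=\mathbb Z_{q^r}$ we have $G_\theta=q^tG$, where $t=\min_s(r-s+\theta_s)\le\theta_r$. Putting all the weight on $s=r$ therefore attains the rate in Corollary IV.2. Conversely, for $1\le t\le r$, take $\theta_s=\max(0,t+s-r)$. Then $G_\theta=q^tG$ and $\theta_s\le ts/r$, so (2) forces the rate to be at least $\frac rtI(U+q^tG;X)$. ∎

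## VI. Proof of Uncomputability

We first replace the tests of Theorem II.1 by a single test. Given a cost function $\ell$ on patterns, the *mean cost* of an action is $\frac1n\sum_i\ell(\Phi_\sigma(i))$.

**Lemma VI.1.** *There are a fixed test $(S,K,\mathcal A)$ and an algorithm that computes, from a Turing machine $M$, a nonnegative rational cost $\ell_M$ with the following property. The machine $M$ halts if and only if the test is solved by a sequence of actions of mean cost at most $1+o(1)$.*

*Proof.* See Appendix A.

We use this test for the rest of the section.

### A. Construction of the Source

Fix six three-element sets $\Gamma_1,\dots,\Gamma_6\subset\mathbb F_p$ with the following property.

**(R)** If an affine map of $\mathbb F_p$ carries $\Gamma_t$ onto $\Gamma_{t'}$, then $t=t'$ and the map is the identity.

Such sets exist. Sending an ordered pair of elements of $\{0,1,\omega\}$ to $(0,1)$ by an affine map sends the third element to one of
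$$\omega,\quad 1-\omega,\quad \frac1\omega,\quad \frac1{1-\omega},\quad \frac{\omega}{\omega-1},\quad \frac{\omega-1}{\omega}.$$
These six values are distinct unless $\omega\in\{-1,2,1/2\}$ or $\omega^2-\omega+1=0$. At least $p-7\ge34$ values of $\omega$ remain. They split into classes of size six, so there are at least six classes. Take one set from each of six classes.

We call the $m$ components of a letter of $G$ *ports*, and the positions of a codeword *nodes*. Each port has one of six *types*, and a port of type $t$ is expected to take values in $\Gamma_t$. We identify each $\Gamma_t$ with $\mathbb Z_3$. The first two types are as follows.

1. *Data* ports: $\alpha$, and $y_{w,l}$ for $w\in K$, $1\le l\le|w|$. We put $y_{w,0}=\alpha$.
2. *Color* ports: $\gamma_{w,l}$ for $w\in K$, $0\le l\le|w|$.

If the $l$th letter of $w$ is a generator $s$, form the *link* $(s,y_{w,l-1},y_{w,l})$. If it is $s^{-1}$, form the link $(s,y_{w,l},y_{w,l-1})$. Form the same links for the color ports. List all links as $(s(j),v_j,v_j')$, $j=1,\dots,L$.

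Under an action $\sigma$, link $j$ *holds at node $i$* if
$$v_j'(i)=v_j(\sigma_{s(j)}i).\tag{3}$$
If the links along $w$ hold at the nodes visited, then
$$y_{w,|w|}(i)=\alpha(\sigma_wi),\qquad\gamma_{w,|w|}(i)=\gamma_{w,0}(\sigma_wi).\tag{4}$$

The other four types serve to enforce (3).

3. *Pointer* ports: $\beta$, and $z_s$ for $s\in S$.
4. *Pad* ports: $\xi_{j,l}$ and $\xi'_{j,l}$ for $1\le l\le j\le L$.
5. Ports $a_j$ and $a_j'$ for $1\le j\le L$.
6. Ports $b_j$ and $b_j'$ for $1\le j\le L$.

With arithmetic in $\mathbb Z_3$, put
$$f_j=v_j+\beta+\sum_{l=1}^j\xi_{j,l},\qquad f_j'=v_j'+z_{s(j)}+\sum_{l=1}^j\xi_{j,l}' .$$
Each link has two *switches* at each node, which together act as a controlled swap:

- The *left* switch selects $a_j$ if $f_j=0$, and $b_j$ otherwise.
- The *right* switch selects $b_j'$ if $f_j'=0$, and $a_j'$ otherwise.

The *outputs* of a letter $u\in G$ are $\alpha$, $\beta$, all $\xi_{j,l}$, and the $2L$ selected values. The *own ports* are $\alpha$, $\beta$, all $\xi_{j,l}$, and all $a_j,b_j$. Both lists have $r=2+L(L+1)/2+2L$ members. The numbers $m$ and $r$ depend only on the fixed test.

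Let $\Phi(u)=\{w\in K:\gamma_{w,|w|}=\gamma_{w,0}\}$. Call $u$ *valid for* $x\in\mathbb Z_3^r$ if both of the following hold.

- **(V1)** Every port lies in the set of its type, and the vector of outputs equals $x$.
- **(V2)** $\Phi(u)\in\mathcal A$, and $y_{w,|w|}=\alpha$ for every $w\in\Phi(u)$.

Define $d_{M,\Lambda}(x,u)=\ell_M(\Phi(u))$ if $u$ is valid for $x$, and $d_{M,\Lambda}(x,u)=\Lambda$ otherwise.

### B. Encoding and Decoding When $M$ Halts

Let $\sigma$ be an action on $[n]$. For each $w$, fix constants $\gamma_{w,0}(i)\in\Gamma_2$ that differ at $i$ and $\sigma_wi$ whenever these points are distinct. This is possible because cycles are 3-colorable.

Let the $rn$ own ports range freely over $\mathbb F_p$. Define the remaining data and color ports by (3), and put
$$z_s(i)=\beta(\sigma_si),\qquad(\xi'_{j,l},a_j',b_j')(i)=(\xi_{j,l},a_j,b_j)(\sigma_{s(j)}i).$$
Every port is a constant or a copy of an own port of the same type. We obtain a shifted group code of rate $r\log p$.

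Given a source sequence, the encoder reads $\alpha$, $\beta$ and the $\xi_{j,l}$ from it. This determines all the forms, and $f_j'(i)=f_j(\sigma_{s(j)}i)$. Hence the left switch at $\sigma_{s(j)}i$ and the right switch at $i$ output the two values $a_j(\sigma_{s(j)}i)$ and $b_j(\sigma_{s(j)}i)$ in a known order. The encoder chooses these two values to match the source.

Now (V1) holds at every node. By (4), $\Phi(u_i)=\Phi_\sigma(i)$, and (V2) holds at every passing node. So every source sequence has distortion at most the mean cost of $\sigma$ plus $\Lambda$ times the fraction of failing points.

If $M$ halts, Lemma VI.1 makes this bound at most $1+o(1)$. Concatenating copies of the code, and filling any leftover positions with a constant, proves part (a).

### C. Analysis of an Arbitrary Code

An affine subspace of dimension $k$ contains at most $3^k$ points of a product of three-element sets, because $k$ suitable coordinates determine a point. This is the argument of Odlyzko [18]. We need the structure of the nearly extremal cases.

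**Lemma VI.2.** *Consider a sequence of sets $\mathcal U\subseteq\prod_e\Gamma_{t(e)}$, each contained in an affine subspace over $\mathbb F_p$ of dimension $k\to\infty$, with $|\mathcal U|\ge3^{k-o(k)}$. There are $\mathcal U'\subseteq\mathcal U$ with $|\mathcal U'|\ge3^{k-o(k)}$, and a set $V$ of at most $k$ coordinates, such that:*

*(a) on $\mathcal U'$, every coordinate is constant or equals a coordinate in $V$ of the same type;*

*(b) for each fixed $c$, the joint law of any $c$ coordinates in $V$, under the uniform distribution on $\mathcal U'$, tends to the uniform law, uniformly in the choice of coordinates.*

*Proof.* See Appendix B.

Suppose that $R^*(1)\le r\log p$ for every $\Lambda$. We show that $M$ halts, which proves part (b).

**Step 1: Removing invalid nodes.** Let $\Lambda$ and $n$ tend to infinity. We obtain affine subspaces of $\mathbb F_p^{mn}$, of dimension at most $rn+o(n)$, in which at least half of the source sequences have a codeword of distortion at most $1+o(1)$. Choose one such codeword for each of these sequences. It is invalid at only $o(n)$ nodes, since $\Lambda\to\infty$.

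There are $2^{o(n)}$ possibilities for the set of invalid nodes and the source letters on it. Keep the most common possibility, delete those nodes, and call the new length $n$.

This leaves a set $\mathcal U$ of $3^{rn-o(n)}$ codewords. They are valid at every node, their output sequences are distinct, and each satisfies
$$\frac1n\sum_i\ell_M(\Phi(u_i))\le1+o(1).\tag{5}$$
Since $|\mathcal U|\le3^k$, the dimension $k$ of the shortened code is $rn+o(n)$.

**Step 2: Variables.** Apply Lemma VI.2, and call the coordinates in $V$ *variables*. Each port at each node is now a constant or a variable of its type. Equalities between ports will be meant in this sense.

By part (b) of the lemma, every assignment to the at most $m$ variables of a node occurs in $\mathcal U'$. Thus **(V2) holds at every node under every assignment of the variables.** From now on, probabilities refer to independent uniform variables, unless $\mathcal U'$ is mentioned.

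**Step 3: Most outputs are pairwise independent.** Call a set of one or two of the $rn$ outputs *bad* if its law is not uniform. The probabilities in that law are multiples of $3^{-2m}$, so its entropy falls short of the maximum by at least a positive constant. By Lemma VI.2(b), the same is true under the uniform distribution on $\mathcal U'$.

Under the latter distribution, the outputs have joint entropy $\log|\mathcal U'|=rn\log3-o(n)$. By subadditivity, a maximal family of disjoint bad sets has $o(n)$ members.

Call a node *good* if none of its outputs occurs in this family. All but $o(n)$ nodes are good, and their outputs are uniform and pairwise independent. In particular, the ports $\alpha,\beta,\xi_{j,l}$ of the good nodes are distinct variables. Below we consider only switches at good nodes.

**Step 4: Switches.** Selections depend only on variables of types 1–4, and selected ports have type 5 or 6.

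Suppose a switch selects a constant with probability $\pi$. It has at most two constant ports, so some output value has probability $(1-\pi)/3$. Hence $\pi=0$.

Suppose two switches select the same variable with probability $\pi$. Their outputs then agree with probability $1/3+2\pi/3$, so again $\pi=0$. We have shown:

**(S)** Under every assignment, the switches select distinct variables.

Each left form $f_j(i)$ contains the variable $\xi_{j,1}(i)$, which occurs in no other left form. The left forms are therefore independent and uniform. So any two left switches can make any pair of selections. By (S), all their ports are distinct variables.

The own ports of the good nodes thus account for $rn-o(n)$ distinct variables. Call the other variables *extra*. Since $|V|\le k$, there are $o(n)$ extra variables.

**Step 5: Matching right switches to left switches.** A right form is an affine function over $\mathbb Z_3$, so it is constant or uniform. A right switch therefore selects each of its ports with probability $0$ or at least $1/3$. By (S), a given extra variable can be selected by at most three right switches. Discard the $o(n)$ right switches that can select an extra variable.

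Take a remaining right switch, with form $f'$. Every port that it can select belongs to a left switch, which sometimes selects it. By (S), the right switch cannot always select the same port. So its port $a'$ is the $a$-port of a left switch with some form $f$, and its port $b'$ is the $b$-port of a left switch with some form $\tilde f$. Again by (S),
$$f=0\ \Longrightarrow\ f'=0\ \Longrightarrow\ \tilde f=0 .$$
Distinct left forms are independent, so these two left switches coincide. Call this left switch the *partner*. The forms $f'$ and $f$ vanish on the same hyperplane, so $f'=\pm f$. By (S), different right switches have different partners.

Suppose the right switch belongs to link $j$ and its partner to link $j_1$. Then $f$ involves exactly $j_1$ pad variables and $f'$ at most $j$, so $j_1\le j$. The partner map is injective and omits only $o(n)$ switches on each side. Hence the sum of $j-j_1$ over all matched pairs is $o(n)$, and $j_1=j$ with $o(n)$ exceptions.

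Consider a pair with $j_1=j$, with the right switch at node $i$ and its partner at node $i^*$. The $j$ pad ports of $f'$ must be the $j$ pad variables of $f$, each occurring once. This fixes the sign, so $f'=f$. Comparing the remaining terms by type gives
$$z_{s(j)}(i)=\beta(i^*),\qquad v_j'(i)=v_j(i^*).\tag{6}$$

**Step 6: The action.** The variables $\beta(i^*)$ of good nodes are distinct. So, by (6), the node $i^*$ is determined by $i$ and the generator $s(j)$.

For each generator $s$, choose a link with $s(j)=s$ and extend its injection $i\mapsto i^*$ to a permutation $\sigma_s$. If there is no such link, take the identity. Then every link holds at all but $o(n)$ nodes.

Since the $\sigma_s$ are permutations, all but $o(n)$ nodes $i$ have the following property: $i$ and all $\sigma_wi$ are good, and (4) holds for all $w\in K$. Fix such a node and a word $w$.

- If $\sigma_wi=i$, then (4) gives $w\in\Phi(u_i)$ under every assignment.
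- If $\sigma_wi\ne i$, then $\alpha(i)$ and $\alpha(\sigma_wi)$ are distinct data variables. We can give them different values without changing $\Phi(u_i)$, which depends only on color variables. By (V2) and (4), $w\notin\Phi(u_i)$ under every assignment.

Thus $\Phi_\sigma(i)=\Phi(u_i)\in\mathcal A$ for all but $o(n)$ nodes and every $u\in\mathcal U'$. The actions $\sigma$ solve the test, and by (5) their mean cost is at most $1+o(1)$. By Lemma VI.1, $M$ halts.

### D. Completion of the Proof

Suppose an algorithm produced lower bounds converging to $R^*(1)$. Run it in parallel on $d_{M,1},d_{M,2},\dots$, and stop when some bound exceeds $r\log p$. By (a) and (b), this procedure stops exactly when $M$ does not halt. The set of non-halting machines is not recursively enumerable, so no such algorithm exists. ∎

## VII. Examples

For $G=\mathbb Z_2$, formula (1) becomes
$$R_G(D)=\min\big[P(T=G)-H(U\mid X,T)\big].$$

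**Example 1: A strict gain over [6].** Let $X$ be Bernoulli$(\delta)$ with $\delta<1/2$, under Hamming distortion. A uniform $U$ has distortion at least $1/2-\delta$, so the theorem of [6] gives no rate for smaller $D$. Taking $T=G$ and letting $U$ be $X$ plus Bernoulli$(D)$ noise gives $R_G(D)\le1-h(D)$ for all $D\le1/2$.

**Example 2: Dithering can cost almost the whole rate.** For an integer $N\ge2$, let $X$ be binary with $P(X=1)=N^{-2}$. Let $d(0,1)=1$, $d(1,0)=N^2$ and $d(x,x)=0$.

Use the repetition code of length $N$, and reproduce a block by ones exactly when it contains a one. The expected distortion is at most $1/N$, so
$$R^*(1/N)\le1/N.$$

In (1), a constant reconstruction costs at least $3/4$, so $P(T\ne G)\le2/N$. Also $P(U\ne X)\le1/N$. Hence
$$R^{\rm dith}(1/N)\ge1-2/N-h(1/N).$$
As $N\to\infty$, the first rate tends to $0$ and the second to $1$. So formula (1) fails for general sources even over $\mathbb Z_2$.

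## VIII. Conclusion

The optimal rate of Abelian group codes is given by (1) when the code is dithered or the source is symmetric. For general sources it is uncomputable, already for one elementary Abelian group. Group source coding therefore differs from group channel coding, where a single-letter formula holds for every channel.

Our construction needs $p\ge41$ and a very large dimension $m$. It does not decide whether $R^*(D)$ is computable for small groups such as $\mathbb Z_2$.

## IX. Appendix

### A. Proof of Lemma VI.1

**Step 1: Three generators.** Take a test from Theorem II.1, with generators $1,\dots,k$. We may assume $k\ge3$. Introduce generators $\mathsf a,\mathsf b,\mathsf c$, put $\hat s=\mathsf a^{-s}\mathsf b\,\mathsf a^s$, and call a point *marked* if $\mathsf c$ fixes it. In the new test, $x$ passes if both of the following hold:

- One of $x,\mathsf ax,\dots,\mathsf a^{k-1}x$ is marked.
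- If $x$ is marked, then every $\hat sx$ is marked, and $x$ passes the old test with $\hat s$ in place of $s$.

These conditions depend on a finite pattern, since $gx$ is marked exactly when $g^{-1}\mathsf cg$ fixes $x$.

An old action on $[n]$ gives a new action on $[n]\times\mathbb Z_k$. Put $\mathsf a(i,s)=(i,s+1)$ and $\mathsf b(i,s)=(\sigma_si,s)$, and let $\mathsf c$ fix exactly the layer $s=0$. This turns solving sequences into solving sequences.

Conversely, in a sequence solving the new test, the marked set has density at least $1/k-o(1)$. Each $\hat s$ maps all but $o(n)$ of its points into it. Changing $\hat s$ at $o(n)$ points gives permutations of the marked set that solve the old test. So the two tests are solvable together.

**Step 2: Programs.** Enumerate the Turing machines as $M_1,M_2,\dots$, and let $(\{\mathsf a,\mathsf b,\mathsf c\},K_e,\mathcal A_e)$ be the resulting test for $M_e$. Its *program* is a word over the instructions
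$$\mathsf a^{\pm1},\quad \mathsf b^{\pm1},\quad \mathsf c^{\pm1},\quad \textsf{yes},\quad \textsf{no},\quad \textsf{end}.$$
It has one block for each rejected pattern $\Psi\notin\mathcal A_e$, and there is at least one such pattern. The block lists each $w\in K_e$ from right to left, followed by $\textsf{yes}$ if $w\in\Psi$ and by $\textsf{no}$ otherwise. The block closes with $\textsf{end}$.

Let $\Pi_e$ be the periodic two-sided sequence with three tracks. The first repeats the program. The second has a marker $\sharp$ at the multiples of $e$. The third has a marker $\flat$ at the multiples of $e^2$.

Let $\Sigma$ consist of the sequences with the following two properties:

- The marker $\flat$ never occurs without $\sharp$.
- If two successive markers $\sharp$ are at distance $e$, the sequence is a shift of $\Pi_e$.

The set $\Sigma$ is defined by a decidable set of forbidden words. Take the Wang tiles that Theorem II.2 provides for it.

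**Step 3: The fixed test.** Its generators include $t,t',\rho,\mathsf a,\mathsf b,\mathsf c$. Each point also carries a tile and a flag bit. These labels are encoded in binary by which of finitely many further generators fix the point. Through its tile, a point carries an instruction and possibly markers. A point $x$ passes if its label is properly encoded and the following rules hold.

1. $tt'x=t'tx$, and the tile at $x$ matches the tile at $tx$ on its right and the tile at $t'x$ above it.
2. $gtx=tgx$ for $g\in\{\mathsf a,\mathsf b,\mathsf c\}$.
3. If the instruction at $x$ is a generator or inverse generator $g$, then $\rho tx=tg\rho x$. Otherwise $\rho tx=tx$.
4. If the instruction at $x$ is $\textsf{end}$, the flag is $1$ at $x$ and $0$ at $tx$. Otherwise the flag at $tx$ is $1$ exactly when the flag at $x$ is $1$ or there is a *mismatch* at $x$. A mismatch means $\textsf{yes}$ with $\rho x\ne x$, or $\textsf{no}$ with $\rho x=x$.

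These rules depend only on which words of a fixed finite list fix $x$. Define
$$\ell_{M_e}=1+e^{-2}+\mathbf 1\{\flat\text{ at }x\}-2e^{-1}\mathbf 1\{\sharp\text{ at }x\}\ \ge0 .$$
Its average along $\Pi_{e'}$ is $1+(1/e-1/e')^2$.

**Step 4: If $M_e$ halts.** Take an action on $[n]$ from a sequence solving the test of $M_e$, and a tiling whose rows read $\Pi_e$. On $\mathbb Z^2\times[n]$, let $t,t'$ shift the first factor and let $\mathsf a,\mathsf b,\mathsf c$ act on the second.

Over each cell, let $\rho$ act by the product of the generator instructions read since the last $\textsf{yes}$, $\textsf{no}$ or $\textsf{end}$. Let the flag record whether a mismatch has occurred earlier in the current block. All four rules then hold over every point of $[n]$ that passes the test of $M_e$.

Restrict to an $N\times N$ window and wrap it into a torus. This creates violations only along the seam. Any subset of a finite set is the fixed-point set of a permutation, after adding at most one point, so the labels can be encoded with negligible change. Letting $N\to\infty$ along the sequence gives solving actions with mean cost tending to $1$.

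**Step 5: Conversely.** Take a solving sequence with mean cost at most $1+o(1)$. For any fixed radius, all rules hold within that radius of all but a vanishing fraction of the points.

Choose $x$ uniformly, and pass to a subsequence along which the law of the tile array at the points $t^jt'^{\,j'}x$ converges. By rule 1, the limit is supported on tilings. Its row $j'=0$ therefore gives a shift-invariant measure $\mu$ on $\Sigma$.

Sequences with exactly one $\sharp$ have measure zero under any shift-invariant probability measure. So $\mu$ is a mixture of the uniform measures on the orbits of the $\Pi_{e'}$ and a measure on sequences without markers. These have mean costs $1+(1/e-1/e')^2$ and $1+e^{-2}$. The bound on the cost forces $\mu$ to be concentrated on the orbit of $\Pi_e$.

Thus, for all but a vanishing fraction of the points $x$, a full copy of the program of $M_e$ begins at some $x'=t^jx$, with $j$ bounded, just after an $\textsf{end}$. Let position $l$ of the program be the $\textsf{yes}$ or $\textsf{no}$ following a word $w$. Rules 2 and 3 give
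$$\rho\,t^lx'=t^l\,wx'.$$
So $\rho$ fixes $t^lx'$ exactly when $w$ fixes $x'$. By rule 4, every block contains a mismatch, so the pattern of $x'$ differs from every rejected pattern. By rule 2, $x$ has the same pattern as $x'$. Hence $\mathsf a,\mathsf b,\mathsf c$ solve the test of $M_e$, and $M_e$ halts. ∎

### B. Proof of Lemma VI.2

All arithmetic here is in $\mathbb F_p$. Choose an information set $V_0$ of $k$ coordinates, so that the points of the subspace are $u=Az+b$ with $z=u|_{V_0}$. Let $Z$ be the $V_0$-part of a uniform element of $\mathcal U$, and let $Z^*$ be uniform on $\prod_{e\in V_0}\Gamma_{t(e)}$.

**Step 1: An upper bound on entropy.** The relative entropy of $Z$ with respect to $Z^*$ is $k\log3-\log|\mathcal U|=o(k)$. Following Marton [19], couple the two vectors maximally, one coordinate at a time. The chain rule, Pinsker's inequality and Cauchy–Schwarz bound their expected Hamming distance by $o(k)$. Hence $H(Z^*-Z)=o(k)$.

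For any set $I$ of rows, $A_IZ$ takes at most $3^{|I|}$ values. Therefore, uniformly in $I$,
$$H(A_IZ^*)\le|I|\log3+o(k).\tag{7}$$

**Step 2: Few rows mix two sets of variables.** Choose a row set $I$ and disjoint column sets $E,F$, all of the same size $\nu$, such that $A_{I,E}$ and $A_{I,F}$ are invertible and $\nu$ is as large as possible. The value $\nu=0$ is allowed.

Put $Y_1=A_{I,E}Z_E^*$ and $Y_2=A_{I,F}Z_F^*$, and let $Y_1'$ be an independent copy of $Y_1$. The argument for Ruzsa's entropy triangle inequality [20] gives
$$2H(Y_1+Y_2)\ge H(Y_1+Y_2,\,Y_1'+Y_2)\ge H(Y_1-Y_1')+H(Y_2).$$
For the last step, the pair determines $Y_1-Y_1'$, and its conditional entropy given $(Y_1,Y_1')$ is $H(Y_2)$.

The difference of two independent uniform elements of $\Gamma_t$ takes each value with probability at most $1/3$. It is not uniform on three values, because $\Gamma_t$ is not a coset of a subgroup of $\mathbb F_p$. So its entropy is at least $\log3+\eta$, for a constant $\eta>0$. By invertibility,
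$$H(Y_1-Y_1')\ge\nu(\log3+\eta),\qquad H(Y_2)=\nu\log3.$$
Conditioning on the coordinates outside $E\cup F$ now gives
$$H(A_IZ^*)\ge H(Y_1+Y_2)\ge\nu\log3+\eta\nu/2 .$$
Comparison with (7) shows that $\nu=o(k)$.

**Step 3: The other rows.** Take a row $e\notin I$. Subtract a combination of the rows in $I$ to obtain a vector vanishing on $E$. Subtract another combination to obtain a vector vanishing on $F$.

Suppose both vectors had at least two nonzero entries outside $E\cup F$. We could then choose distinct columns there, one at which the first vector is nonzero and one at which the second is. Adding these columns to $E$ and $F$ respectively, and adding $e$ to $I$, would contradict the maximality of $\nu$.

So one of the two vectors has at most one such entry. It follows that every coordinate has the form
$$u_e=\lambda_eu_{\tau(e)}+\big(\text{an affine function of the coordinates in }I\cup E\cup F\big),$$
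with $\tau(e)\in V_0$ and $\lambda_e$ possibly zero.

Fix the coordinates in $I\cup E\cup F$ at their most common joint value. This leaves $\mathcal U_1\subseteq\mathcal U$ with $|\mathcal U_1|\ge3^{k-\kappa^2k}$, for some positive $\kappa=o(1)$. On $\mathcal U_1$ we have $u_e=\lambda_eu_{\tau(e)}+\mu_e$ with constants $\mu_e$.

**Step 4: Making the variables nearly independent.** We use the density-restoring restriction of [21]. Choose a maximal set $V_1\subseteq V_0$, possibly empty, on which some assignment is taken by at least a fraction $3^{-(1-\kappa)|V_1|}$ of $\mathcal U_1$. Let $\mathcal U'$ be that part of $\mathcal U_1$, and put $V=V_0\setminus V_1$. Then
$$3^{k-|V_1|}\ge|\mathcal U'|\ge3^{k-\kappa^2k-(1-\kappa)|V_1|}.$$
So $|V_1|\le\kappa k$ and $|\mathcal U'|\ge3^{k-o(k)}$.

By maximality, any assignment to $c$ coordinates of $V$ has probability at most $3^{-(1-\kappa)c}$ in $\mathcal U'$. This proves (b).

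In particular, for large $k$, every coordinate in $V$ takes all three of its values. If $\lambda_e=0$ or $\tau(e)\in V_1$, then $u_e$ is constant on $\mathcal U'$. Otherwise the map $x\mapsto\lambda_ex+\mu_e$ carries $\Gamma_{t(\tau(e))}$ onto $\Gamma_{t(e)}$. By (R), the two types agree and $u_e=u_{\tau(e)}$. This proves (a). ∎
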